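\documentclass[oneside]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\title[Compact quasi-arithmetic Coxeter polytopes]{Commensurability classes of compact quasi-arithmetic Coxeter polytopes up to dimension five}
\author{Claude}
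\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that compact quasi-arithmetic Coxeter polytopes in $\bH^n$ fall into infinitely many commensurability classes for $n=3,4,5$. This answers a question raised by Bogachev, Douba and Raimbault in every dimension $n\geq 3$ in which a compact nonarithmetic Coxeter polytope is known. More precisely, the number of classes grows at least exponentially with the volume, even after fixing the ground field $\bQ(\sqrt5)$ and the quadratic form. Our polytopes are assembled from copies of a single block, which in dimension five is a product of two simplices with three vertices cut off. All computations can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

Compact hyperbolic Coxeter polytopes become scarce as the dimension grows. There are none in $\bH^n$ for $n\geq 30$, and examples are known only for $n\leq 8$ (see \cite{Vin85,BDR}). Makarov \cite{Mak68} produced infinite families in dimensions 4 and 5 by gluing polytopes into chains, now called garlands, and Allcock \cite{All06} obtained infinite families up to dimension 6 by doubling. It is harder to tell such polytopes apart up to commensurability. Building on work of Raimbault \cite{Rai13}, Bogachev, Douba and Raimbault \cite{BDR} showed that Makarov's garlands represent infinitely many commensurability classes. Guo, Ma, Zang and Zheng \cite{GMZZ} recently proved a noncompact analogue in dimensions $4,5,6,7$ and $9$.

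Arithmetic reflection groups behave differently: they form finitely many commensurability classes \cite{ABSW,Nik07}. Between the two situations lie Vinberg's \emph{quasi-arithmetic} groups \cite{Vin67}, whose definition keeps the admissible quadratic form and drops the integrality condition. Bogachev and Kolpakov asked whether the finiteness theorem extends to them \cite[Question 7.5]{BK}, and Dotti and Kolpakov \cite{DK} showed that it does not in dimension 2. The garlands of \cite{BDR} say nothing about this problem. They are distinguished by means of pieces with different ambient algebraic groups, and for this very reason they are not quasi-arithmetic. The existence of infinitely many classes of compact quasi-arithmetic Coxeter polytopes is accordingly left open in the introduction of \cite{BDR} for every $n\geq3$; the question is raised again in \cite{GMZZ}.

In this paper, we settle the compact problem in dimensions 3, 4 and 5.

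\begin{theorem*}[Theorem \ref{thm:main}]
Let $n\in\{3,4,5\}$. There are constants $c,v>0$ such that, for every $m\geq1$, the space $\bH^n$ contains at least $c\,2^m/m$ pairwise incommensurable compact Coxeter polytopes of volume $mv$. All of them are properly quasi-arithmetic, with respect to one quadratic form over $\bQ(\sqrt5)$ which depends only on $n$.
\end{theorem*}

In particular, each of these spaces carries infinitely many conjugacy classes of maximal reflection groups which are cocompact and quasi-arithmetic (Corollary \ref{cor:maximal}). We do not settle the problem for $n\geq6$. There, we know of no compact nonarithmetic Coxeter polytope at all; see \cite{Vin14,BDR}.

The proof has three steps. Firstly, we take a polytope having two disjoint facets orthogonal to their neighbours, one of which has a symmetry $\sigma$ that does not extend to the polytope. At each joint of a garland we may then glue either directly or through $\sigma$. Since $\sigma$ is defined over the ground field, every garland obtained in this way is quasi-arithmetic.

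Secondly, we separate the garlands. We arrange that one mirror and its image under $\sigma$ meet at an irrational angle, so that no discrete group contains both continuations of a given garland. Within the commensurator of a nonarithmetic lattice, a garland is therefore determined by the position of its first block. The number of these positions is at most linear in the volume (Theorem \ref{thm:criterion}).

Lastly, we exhibit a suitable block in each dimension. Doubly truncated simplices suffice for $n=3,4$. They are not available in the same way for $n=5$, where the pieces used in \cite{BDR} are arithmetic prisms whose base has no symmetry. We use instead a polytope with ten facets.

Several ideas that we use have earlier sources. Gluing pieces which share a quadratic form, so as to obtain properly quasi-arithmetic lattices, goes back to Agol \cite{Ago06}, Belolipetsky and Thomson \cite{BT11} and Thomson \cite{Tho16}. Regluing through a symmetry of a totally geodesic hypersurface is a form of mutation, and Chesebro and DeBlois \cite{CD14} used mutation to produce incommensurable link complements with nonintegral traces.

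\subsection*{Outline of the paper}
In Section \ref{sec:prelim}, we collect the facts that we need about Coxeter polytopes, quasi-arithmeticity and discrete groups. In Section \ref{sec:garlands}, we define blocks and count the commensurability classes of their garlands. In Section \ref{sec:blocks}, we construct the blocks and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and states the known results on which the proof relies. Section \ref{subsec:polytopes} concerns polytopes, Section \ref{subsec:qa} their arithmetic properties, and Section \ref{subsec:discrete} two general theorems on discrete groups.

\subsection{Coxeter polytopes}\label{subsec:polytopes}

Let $n\geq3$, and let $V$ be a real quadratic space of signature $(n,1)$. We write $x.y$ for the bilinear form and $x^2:=x.x$. The space $\bH^n$ is one sheet of $\{x^2=-1\}$, and $G\leq O(V)$ denotes its isometry group. For $e\in V$ with $e^2=2$, we denote by $s_e\colon x\mapsto x-(x.e)e$ the associated reflection.

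Throughout, the \textbf{normal} of a facet of a polytope is its outward normal vector \textbf{of square 2}. Two facets with normals $e,f$ meet at the angle $\pi/m$ when $e.f=-2\cos(\pi/m)$, and lie on diverging hyperplanes when $e.f<-2$. A \textbf{Coxeter polytope} $P$ is one whose dihedral angles all have the form $\pi/m$, and we denote its reflection group by $\Gamma_P$. We use the usual Coxeter diagrams, writing $[m_1,\dots,m_r]$ for the linear diagram with these labels. A diagram is \textbf{elliptic} if its Gram matrix is positive definite, and \textbf{Lann\'er} if it is the diagram of a compact hyperbolic simplex. Proper subdiagrams of a Lann\'er diagram are elliptic. The Lann\'er diagrams that we need are
\[
[5,4],\quad [5,5],\quad [3,5,3],\quad [5,3,5],\quad [5,3^{1,1}],\quad [5,3,3,3],\quad [5,3,3,4],\quad [5,3,3,5],
\]
where $[5,3^{1,1}]$ is the star with three edges, labelled $5,3,3$.

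\begin{theorem}[{\cite[Theorems 2.1, 3.1 and 4.2]{Vin85}}]\label{thm:vinberg}
Let $M$ be an indecomposable symmetric matrix of rank $n+1$ and signature $(n,1)$, with diagonal entries $2$ and nonpositive off-diagonal entries. Then the following hold:
\begin{enumerate}
\item $M$ is the Gram matrix of the normals of an acute-angled polytope $P\subset\bH^n$;
\item a set of facets of $P$ defines a face if and only if its Gram matrix is positive definite;
\item $P$ is compact if and only if the poset of these sets, ordered by reverse inclusion, is the poset of nonempty faces of an $n$-dimensional compact convex polytope.
\end{enumerate}
\end{theorem}

\begin{definition}
A facet of a Coxeter polytope is \textbf{orthogonal} if it is perpendicular to every other facet that it meets.
\end{definition}

The following observation underlies the garlands of \cite{Mak68}.

\begin{lemma}\label{lem:gluing}
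Let $P_1,P_2$ be compact Coxeter polytopes lying on opposite sides of a hyperplane $H$. Suppose that $P_1\cap H=P_2\cap H$ is an orthogonal facet of both. Then $P_1\cup P_2$ is a compact Coxeter polytope, and its bounding hyperplanes are those of $P_1$ and $P_2$ other than $H$.
\end{lemma}

\begin{proof}
Let $F$ be the common facet. Near a point of $F$, each $P_i$ is bounded by $H$ and by the hyperplanes perpendicular to $H$ along the facets of $F$. The union is locally bounded by the latter hyperplanes alone. It is thus closed, connected and locally convex, hence convex, and each of its dihedral angles is a dihedral angle of $P_1$ or $P_2$.
\end{proof}

\subsection{Quasi-arithmetic lattices}\label{subsec:qa}

Let $k\subset\bR$ be a totally real number field. A \textbf{$k$-structure} $V_k\subset V$ is the $k$-span of a basis of $V$ whose Gram matrix has entries in $k$. It is \textbf{admissible} if every nonidentity embedding $k\to\bR$ sends this matrix to a positive definite one.

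\begin{definition}[\cite{Vin67}]
A lattice $\Gamma\leq G$ is \textbf{quasi-arithmetic}, with \textbf{ground field} $k$, if a finite index subgroup of $\Gamma$ preserves an admissible $k$-structure. It is \textbf{properly quasi-arithmetic} if, in addition, it is not arithmetic.
\end{definition}

Two lattices are \textbf{commensurable} if, after conjugating one of them in $G$, their intersection has finite index in both. We apply all these terms to a Coxeter polytope through its reflection group.

\begin{lemma}\label{lem:nonarith}
Let $\Gamma\leq G$ be an arithmetic lattice containing $s_e$ and $s_f$. Then $(e.f)^2$ is an algebraic integer.
\end{lemma}

\begin{proof}
The element $\gamma:=s_es_f$ has eigenvalues $\lambda,\lambda^{-1},1,\dots,1$, where $(e.f)^2=2+\lambda+\lambda^{-1}$. The adjoint representation of $G$ is $\bigwedge^2V$, so $\lambda^{\pm1}$ are also eigenvalues of $\Ad(\gamma)$. These are algebraic integers because $\Gamma$ is arithmetic.
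\end{proof}

\subsection{Discrete groups}\label{subsec:discrete}

We denote by $\fg\cong\mathfrak{so}(n,1)$ the Lie algebra of $G$. It is simple as a real Lie algebra.

\begin{theorem}[{Margulis \cite[Chapter IX]{Mar91}}]\label{thm:margulis}
The commensurator of a nonarithmetic lattice $\Gamma\leq G$ is a discrete subgroup $\Lambda\leq G$. In particular, every lattice commensurable with $\Gamma$ is conjugate to a subgroup of $\Lambda$.
\end{theorem}

\begin{theorem}[{Zassenhaus, Kazhdan--Margulis \cite{KM68}; see \cite[Chapter VIII]{Rag72}}]\label{thm:zassenhaus}
There is a neighbourhood $\Omega$ of $1\in G$, on which the logarithm is defined, such that $\log(\Lambda\cap\Omega)$ generates a nilpotent subalgebra of $\fg$ for every discrete subgroup $\Lambda\leq G$.
\end{theorem}

\section{Twisted garlands}\label{sec:garlands}

In this section, we reduce our main theorem to the existence of one polytope, which we call a block (Definition \ref{def:block}). More precisely, we prove the following:

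\begin{theorem}\label{thm:criterion}
Let $P\subset\bH^n$ be a block, with admissible structure $V_k$. Then there is $c>0$ such that, for every $m\geq1$, there are at least $c\,2^m/m$ pairwise incommensurable compact Coxeter polytopes of volume $2m\vol(P)$ whose reflection groups preserve $V_k$ and are not arithmetic.
\end{theorem}

In Section \ref{subsec:construction}, we attach a polytope to each binary word. In Section \ref{subsec:positions}, we study the positions that a block can occupy relative to a discrete group, and in Section \ref{subsec:count} we conclude by counting them.

\subsection{Construction}\label{subsec:construction}

\begin{definition}\label{def:block}
A \textbf{block} is a compact Coxeter polytope $P\subset\bH^n$ with two disjoint orthogonal facets $F,F'$, having normals $p,p'$, together with a normal $f\notin\{p,p'\}$ and an isometry $\sigma\in O(V)$, such that:
\begin{enumerate}
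\item[(B1)] $F$ is a simplex, and the normals $e_1,\dots,e_n$ of the facets adjacent to it form, with $f$, a basis of $V$ whose diagram is connected and has only finite labels;
\item[(B2)] for some $k$, the $k$-span $V_k$ of this basis is an admissible $k$-structure, and each normal of $P$ is proportional to a vector of $V_k$;
\item[(B3)] $\sigma$ fixes $p$ and permutes $e_1,\dots,e_n$;
\item[(B4)] $(f.p)^2$ is not an algebraic integer;
\item[(B5)] $f.\sigma(f)$ lies in the interval $(-2,2)$ and is not an algebraic integer.
\end{enumerate}
\end{definition}

We fix a block for the rest of the section. The isometry $\sigma$ preserves the cone $\{x\in p^\perp\mid x.e_i\leq0\text{ for all }i\}$ over $F$. Hence $\sigma\in G$ and $\sigma(F)=F$. Moreover $\sigma$ preserves $V_k$, because $e_1,\dots,e_n$ and a multiple of $p$ form a basis of $V_k$.

Let $B:=P\cup s_{p'}(P)$. By Lemma \ref{lem:gluing}, this is a compact Coxeter polytope, and $F$ and $s_{p'}(F)$ are disjoint orthogonal facets of it. We set $\tau:=s_{p'}s_p$. For $\epsilon\in\{0,1\}$, the polytopes $B$ and $s_p\sigma^\epsilon(B)$ lie on opposite sides of their common facet $F$. Applying $s_{p'}$, which preserves $B$, we see that $B$ and $\tau\sigma^\epsilon(B)$ lie on opposite sides of their common facet $s_{p'}(F)=\tau\sigma^\epsilon(F)$.

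\begin{definition}
Let $\alpha=(\alpha_1,\dots,\alpha_{m-1})\in\{0,1\}^{m-1}$. We set
\begin{equation}\label{eq:recursion}
g_0^\alpha:=1,\qquad g_j^\alpha:=g_{j-1}^\alpha\,\tau\,\sigma^{\alpha_j}\quad(1\leq j\leq m-1),
\end{equation}
and we call $P_\alpha:=\bigcup_{j=0}^{m-1}g_j^\alpha(B)$ the \textbf{twisted garland} of $\alpha$.
\end{definition}

We also define $\Delta:=\langle s_{e_1},\dots,s_{e_n},s_f\rangle\leq\Gamma_P$.

\begin{proposition}\label{prop:garland}
The twisted garland $P_\alpha$ is a compact Coxeter polytope of volume $2m\vol(P)$. Its reflection group $\Gamma_\alpha$ preserves $V_k$, is not arithmetic, and contains $g_j^\alpha\Delta(g_j^\alpha)^{-1}$ for all $0\leq j\leq m-1$.
\end{proposition}

\begin{proof}
We attach the copies of $B$ one after the other, using Lemma \ref{lem:gluing}. The copy $g_j^\alpha(B)$ is attached along $g_j^\alpha(F)$. Its facet $g_j^\alpha s_{p'}(F)$ is disjoint from this one, so it remains an orthogonal facet of the union and the induction continues. This proves the first claim.

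The same lemma shows that each normal of $P_\alpha$ is the image of a normal of $P$ under some $g_j^\alpha$ or $g_j^\alpha s_{p'}$. It also shows that $p$ and all the vectors $g_j^\alpha(e_i)$ and $g_j^\alpha(f)$ are normals of $P_\alpha$, which gives the last claim. The isometries $s_p,s_{p'},\sigma$ preserve $V_k$, so $\Gamma_\alpha$ does too, by (B2). Finally $\Gamma_\alpha$ contains $s_p$ and $s_f$, so it is not arithmetic by (B4) and Lemma \ref{lem:nonarith}.
\end{proof}

\subsection{Positions of a block}\label{subsec:positions}

\begin{definition}
Let $\Lambda\leq G$ be a discrete subgroup. We define the set of \textbf{positions} in $\Lambda$ by
\[
E(\Lambda):=\{g\in G\mid g\Delta g^{-1}\leq\Lambda\}.
\]
\end{definition}

The group $\Lambda$ acts on $E(\Lambda)$ by left multiplication. We need two properties of this set.

\begin{lemma}\label{lem:exclusion}
Let $\Lambda\leq G$ be discrete and let $g\in G$. Then at most one of $g$ and $g\sigma$ lies in $E(\Lambda)$.
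\end{lemma}

\begin{proof}
Suppose that both do. Then $g^{-1}\Lambda g$ contains $s_fs_{\sigma(f)}$. By (B5), we can write $f.\sigma(f)=2\cos\theta$ with $0<\theta<\pi$, and this product is a rotation through the angle $2\theta$. In a discrete group it must have finite order. Then $\theta\in\pi\bQ$ and $2\cos\theta$ is an algebraic integer, contradicting (B5).
\end{proof}

The next lemma is a standard application of Theorem \ref{thm:zassenhaus}. We give the proof because we need the neighbourhood to be independent of $\Lambda$.

\begin{lemma}\label{lem:separation}
There is a neighbourhood $U$ of $1\in G$, depending only on the block, with the following property. If $\Lambda\leq G$ is discrete and $g,g'\in E(\Lambda)$ satisfy $g^{-1}g'\in U$, then $g=g'$.
\end{lemma}

\begin{proof}
By (B1), the group $\Delta$ is the geometric representation of an irreducible Coxeter group whose form is nondegenerate and indefinite. Such a group is Zariski dense in $O(V)$ \cite{BH04}. Since $\fg$ is simple, $\Ad(\Delta)$ acts irreducibly on $\fg$.

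Let $S:=\{s_{e_1},\dots,s_{e_n},s_f\}$, let $\Delta_j$ be the set of products of at most $j$ elements of $S$, and put $d:=\dim\fg$. For $h\in G$ and $s\in S$, we write $\gamma(s,h):=shsh^{-1}$. We choose $U$ so small that, for all $h\in U$,
\begin{enumerate}
\item $h$ sends none of $e_1,\dots,e_n,f$ to its negative;
\item for all $s\in S$ and $\delta\in\Delta_d$, the element $\delta\gamma(s,h)\delta^{-1}$ lies in $\Omega$ and has logarithm $\Ad(\delta)\log\gamma(s,h)$.
\end{enumerate}

Suppose that $h:=g^{-1}g'\in U$. The discrete group $g^{-1}\Lambda g$ contains both $\Delta$ and $h\Delta h^{-1}$, hence all the elements in (2). Assume that $\gamma:=\gamma(s,h)\neq1$ for some $s\in S$, and let $W_j\subseteq\fg$ be the span of $\Ad(\Delta_j)\log\gamma$. These nonzero subspaces increase with $j$, so $W_j=W_{j+1}$ for some $j<d$. Then $W_j$ is $\Delta$-invariant, and thus $W_d=\fg$. Theorem \ref{thm:zassenhaus} now implies that $\fg$ is nilpotent, which is false.

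Therefore $h$ commutes with each element of $S$, so it sends each of $e_1,\dots,e_n,f$ to itself up to sign. By (1) it fixes this basis, and $h=1$.
\end{proof}

\begin{corollary}\label{cor:orbits}
There is a constant $C>0$, depending only on the block, such that
\[
\#\big(\Gamma\backslash E(\Lambda)\big)\leq C\vol(\Gamma\backslash\bH^n)
\]
whenever $\Lambda\leq G$ is discrete and $\Gamma\leq\Lambda$ is a lattice.
\end{corollary}

\begin{proof}
Let $\mu$ be the Haar measure on $G$, normalised so that $\mu(\Gamma\backslash G)=\vol(\Gamma\backslash\bH^n)$ for all lattices $\Gamma$. Choose a relatively compact open neighbourhood $W$ of $1$ with $WW^{-1}\subseteq U$. By Lemma \ref{lem:separation}, the sets $gW$ with $g\in E(\Lambda)$ are pairwise disjoint. They are permuted freely by $\Gamma$, so $\#(\Gamma\backslash E(\Lambda))\,\mu(W)\leq\mu(\Gamma\backslash G)$.
\end{proof}

\subsection{Counting commensurability classes}\label{subsec:count}

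\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix $\alpha\in\{0,1\}^{m-1}$. By Proposition \ref{prop:garland} and Theorem \ref{thm:margulis}, the commensurator $\Lambda$ of $\Gamma_\alpha$ is discrete. Let $\mathcal{C}$ be the set of words $\beta\in\{0,1\}^{m-1}$ such that $P_\beta$ is commensurable with $P_\alpha$. For each $\beta\in\mathcal{C}$, we choose $h_\beta\in G$ with $h_\beta\Gamma_\beta h_\beta^{-1}\leq\Lambda$. By Proposition \ref{prop:garland}, we have
\[
h_\beta\, g_j^\beta\in E(\Lambda)\qquad\text{for all }0\leq j\leq m-1.
\]
In particular $h_\beta\in E(\Lambda)$. We claim that the map $\mathcal{C}\to\Gamma_\alpha\backslash E(\Lambda)$ sending $\beta$ to $\Gamma_\alpha h_\beta$ is injective.

Suppose that $\beta\neq\beta'$ have the same image. After multiplying $h_{\beta'}$ on the left by an element of $\Gamma_\alpha$, we may assume that $h_\beta=h_{\beta'}=:h$. Let $j$ be the first index at which the two words differ, and put $g:=hg_{j-1}^\beta\tau=hg_{j-1}^{\beta'}\tau$. By \eqref{eq:recursion}, the positions $hg_j^\beta$ and $hg_j^{\beta'}$ are $g$ and $g\sigma$ in some order. This contradicts Lemma \ref{lem:exclusion} and proves the claim.

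Corollary \ref{cor:orbits} now gives $\#\mathcal{C}\leq2Cm\vol(P)$. Hence the $2^{m-1}$ twisted garlands represent at least $2^m/(4Cm\vol(P))$ commensurability classes.
\end{proof}

\section{Blocks over the golden field}\label{sec:blocks}

It remains to construct blocks. This will give our main result.

\begin{theorem}\label{thm:main}
Let $n\in\{3,4,5\}$. There are constants $c,v>0$ such that, for every $m\geq1$, the space $\bH^n$ contains at least $c\,2^m/m$ pairwise incommensurable compact Coxeter polytopes of volume $mv$. All of them are properly quasi-arithmetic, with respect to one quadratic form over $\bQ(\sqrt5)$ which depends only on $n$.
\end{theorem}

In Section \ref{subsec:data}, we verify the arithmetic conditions of Definition \ref{def:block} for the three dimensions at once. We build the polytopes in Sections \ref{subsec:34} and \ref{subsec:5}, and we conclude in Section \ref{subsec:results}.

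\subsection{The arithmetic data}\label{subsec:data}

Let $k:=\bQ(\sqrt5)$ and $\varphi:=2\cos(\pi/5)=(1+\sqrt5)/2$, so that $\varphi^2=\varphi+1$. The ring of integers of $k$ is $\bZ[\varphi]$, and the norm of $a+b\varphi$ is $a^2+ab-b^2$. We let $V$ be the quadratic space with basis $e_1,\dots,e_n,f$ described by the corresponding diagram below. An unlabelled edge stands for the product $-1$, and an edge labelled $5$ for the product $-\varphi$.

\begin{center}
\begin{tikzpicture}[x=1.2cm,y=1cm,vtx/.style={circle,draw,fill=white,inner sep=1.6pt}]
\node at (-1.3,0) {$n=3$};
\draw (0,0)--node[above]{\small 5}(1,0)--node[above]{\small 5}(2,0)--node[above]{\small 5}(3,0);
\foreach \x/\t in {0/e_1,1/e_2,2/e_3,3/f} \node[vtx,label=below:{$\t$}] at (\x,0) {};
\node at (-1.3,-1.3) {$n=4$};
\draw (0,-1.3)--node[above]{\small 5}(1,-1.3)--(2,-1.3)--node[above]{\small 5}(3,-1.3)--(4,-1.3);
\foreach \x/\t in {0/e_1,1/e_2,2/e_3,3/e_4,4/f} \node[vtx,label=below:{$\t$}] at (\x,-1.3) {};
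\node at (-1.3,-3.1) {$n=5$};
\draw (0,-3.1)--node[above]{\small 5}(1,-3.1)--(2,-3.1)--(3,-3.1)--node[above]{\small 5}(4,-3.1);
\draw (3,-3.1)--(3,-2.3);
\foreach \x/\t in {0/e_1,1/e_2,2/e_3,3/e_4,4/e_5} \node[vtx,label=below:{$\t$}] at (\x,-3.1) {};
\node[vtx,label=right:{$f$}] at (3,-2.3) {};
\end{tikzpicture}
\end{center}

Let $D_j$ be the $j$-th leading principal minor of the Gram matrix in this basis. Expanding along the last row gives the following values.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccccc}
n&D_1&D_2&D_3&D_4&D_5&D_6\\\hline
3&2&3-\varphi&4-4\varphi&6-9\varphi&&\\
4&2&3-\varphi&4-2\varphi&6-5\varphi&8-8\varphi&\\
5&2&3-\varphi&4-2\varphi&5-3\varphi&8-6\varphi&8-8\varphi
\end{array}
\]
In each row, the last two entries are negative and the others are positive. Thus $V$ has signature $(n,1)$, and the span of $e_1,\dots,e_n$ has signature $(n-1,1)$. The conjugate of $\varphi$ is negative, so the conjugates of all the $D_j$ are positive. Hence the $k$-span $V_k$ of the basis is admissible.

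We let $p$ be the vector of square 2 which is orthogonal to $e_1,\dots,e_n$ and satisfies $f.p<0$. It is proportional to a vector of $V_k$. The diagram of $e_1,\dots,e_n$ is $[5,5]$, $[5,3,5]$ or $[5,3,3,5]$. It is symmetric, so we obtain an isometry $\sigma$ satisfying (B3) by setting
\[
\sigma(p):=p,\qquad\sigma(e_i):=e_{n+1-i}.
\]

\begin{lemma}\label{lem:numbers}
The numbers $(f.p)^2$ and $f.\sigma(f)$ are as follows:
\[
\renewcommand\arraystretch{2.1}
\begin{array}{c|ccc}
n&3&4&5\\\hline
(f.p)^2&\dfrac{9+3\varphi}{2}&\dfrac{16}{\varphi(5\varphi-6)}&\dfrac{8\varphi}{\sqrt5}\\
f.\sigma(f)&2-\dfrac{\varphi^2}{2}&2-\dfrac{3}{5-\varphi}&2-\dfrac{2}{3-\varphi}
\end{array}
\]
In particular $f.p<-2$, and conditions \textnormal{(B4)} and \textnormal{(B5)} hold.
\end{lemma}

\begin{proof}
The projection of $f$ to $\bR p$ has square $D_{n+1}/D_n$. Thus $(f.p)^2=2D_{n+1}/D_n$, which gives the first row.

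For the second row, let $x:=f-\sigma(f)$, so that $f.\sigma(f)=2-f.x$. The vector $x$ lies in the span of the $e_i$, where it is determined by the products $x.e_i=f.e_i-f.e_{n+1-i}$. Checking these products, we find for $n=3,4,5$ respectively
\[
x=\frac{\varphi(e_1-e_3)}{2},\qquad x=\frac{3(e_1-e_4)+\varphi(e_2-e_3)}{5-\varphi},\qquad x=\frac{\varphi(e_1-e_5)+2(e_2-e_4)}{3-\varphi}.
\]
Taking the product with $f$ gives the second row.

The entries of the first row are approximately $6.93$, $4.73$ and $5.79$, and those of the second are approximately $0.69$, $1.11$ and $0.55$. For $n=3$, neither entry lies in $\bZ[\varphi]$. For $n=4$, the denominators have norm $\pm19$, and for $n=5$ they have norm $\pm5$. In both cases the norm of each numerator is prime to this number, so none of the entries is an algebraic integer.
\end{proof}

\subsection{Dimensions three and four}\label{subsec:34}

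In these dimensions, the block is a doubly truncated simplex. For $n=4$ it is one of Makarov's polytopes; see \cite[\S3.2]{BDR}.

\begin{proposition}\label{prop:34}
For $n=3,4$, the data of Section \ref{subsec:data} belong to a block.
\end{proposition}

\begin{proof}
The diagram of $e_2,\dots,e_n,f$ is the Lann\'er diagram $[5,5]$ or $[3,5,3]$, whose Gram matrix has determinant $D'=4-4\varphi$ or $D'=5-4\varphi$ respectively. Let $p'$ be the vector of square 2 which is orthogonal to these vectors and satisfies $e_1.p'<0$. It is proportional to a vector of $V_k$.

The vectors $p'$ and $p$ are negative multiples of the first and last vectors of the dual basis. The corner entry of the inverse Gram matrix is $N/D_{n+1}<0$, where $N=\varphi^3$ for $n=3$ and $N=\varphi^2$ for $n=4$. Hence $p.p'<0$, and
\[
(e_1.p')^2=\frac{2D_{n+1}}{D'},\qquad(p.p')^2=\frac{4N^2}{D_nD'}.
\]
These numbers are approximately $6.93$ and $11.74$ for $n=3$, and $6.72$ and $8.91$ for $n=4$. Thus the three products $f.p$, $e_1.p'$ and $p.p'$ are less than $-2$.

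By Theorem \ref{thm:vinberg}, the vectors $e_1,\dots,e_n,f,p,p'$ are the normals of a Coxeter polytope $P$, for a suitable choice of the sheet $\bH^n$. The facets with normals $p$ and $p'$ are orthogonal and disjoint. Deleting an end node from the diagram of $e_1,\dots,e_n,f$ leaves a Lann\'er diagram. Deleting any other node leaves one of the elliptic diagrams $A_1+I_2(5)$, $A_1+H_3$ or $A_2+I_2(5)$. The elliptic subdiagrams of $P$ therefore correspond to the faces of an $n$-simplex with two vertices cut off, the new facets having normals $p$ and $p'$. So $P$ is compact, and Lemma \ref{lem:numbers} shows that it is a block.
\end{proof}

\subsection{Dimension five}\label{subsec:5}

Let now $n=5$. We define three more vectors, each proportional to a vector of $V_k$:
\begin{align*}
\sqrt2\,u&:=-\varphi e_1-2e_2+(\varphi-1)e_3+2\varphi e_4+\varphi^2e_5+\varphi f,\\
\sqrt2\,p'&:=\varphi^4e_1+2\varphi^3e_2+(1+3\varphi)e_3+2\varphi e_4+(1-\varphi)e_5+\varphi f,\\
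z&:=-\varphi e_1+\varphi^2e_3+2\varphi^2e_4+\varphi^3e_5+f.
\end{align*}
Put $t:=-f.p$, so that $t>2$ by Lemma \ref{lem:numbers}. We obtain the following products. The first six columns are computed from the diagram, and the others follow from them by linearity.
\begin{equation}\label{eq:gram}
\renewcommand\arraystretch{1.4}
\begin{array}{c|cccccc|cccc}
&e_1&e_2&e_3&e_4&e_5&f&u&p&p'&z\\\hline
u&0&-\sqrt2&0&0&0&0&2&-\varphi t/\sqrt2&-2\varphi^3&0\\
p&0&0&0&0&0&-t&-\varphi t/\sqrt2&2&-\varphi t/\sqrt2&-t\\
p'&0&0&0&0&-2\sqrt2\varphi&0&-2\varphi^3&-\varphi t/\sqrt2&2&-2\sqrt2\varphi^4\\
z&-2\varphi&0&0&0&0&-2\varphi&0&-t&-2\sqrt2\varphi^4&2
\end{array}
\end{equation}
Apart from $u.e_2=-2\cos(\pi/4)$, each product of two distinct vectors in \eqref{eq:gram} is either zero or less than $-2$.

\begin{proposition}\label{prop:5}
The ten vectors $e_1,\dots,e_5,f,u,p,p',z$ are the normals of a block $P\subset\bH^5$. Combinatorially, $P$ is the product of a triangle and a tetrahedron with three vertices cut off.
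\end{proposition}

\begin{proof}
By \eqref{eq:gram} and Theorem \ref{thm:vinberg}, these vectors are the normals of a Coxeter polytope $P$, for a suitable choice of the sheet $\bH^5$. The facets with normals $p,p',z$ are orthogonal and pairwise disjoint. The other seven normals have the following diagram $\Sigma$.

\begin{center}
\begin{tikzpicture}[x=1.2cm,y=0.9cm,vtx/.style={circle,draw,fill=white,inner sep=1.6pt}]
\draw (0,0)--node[above]{\small 5}(1,0)--(2,0)--(3,0)--node[above]{\small 5}(4,0);
\draw (1,0)--node[right]{\small 4}(1,1);
\draw (3,0)--(3,1);
\foreach \x/\t in {0/e_1,1/e_2,2/e_3,3/e_4,4/e_5} \node[vtx,label=below:{$\t$}] at (\x,0) {};
\node[vtx,label=left:{$u$}] at (1,1) {};
\node[vtx,label=right:{$f$}] at (3,1) {};
\end{tikzpicture}
\end{center}

Its nodes split into two Lann\'er diagrams, namely $L_1:=\{e_1,e_2,u\}$ of type $[5,4]$ and $L_2:=\{e_3,e_4,e_5,f\}$ of type $[5,3^{1,1}]$. The subdiagrams containing neither $L_1$ nor $L_2$ correspond to the faces of the product $\Pi$ of a triangle and a tetrahedron. The twelve vertices of $\Pi$ are obtained by deleting one node from each $L_i$, and their diagrams are as follows.
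\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccc}
\text{deleted nodes}&e_3&e_4&e_5&f\\\hline
e_1&B_2+H_3&B_3+2A_1&B_5&[5,3,3,4]\\
e_2&2A_1+H_3&5A_1&2A_1+A_3&2A_1+H_3\\
u&I_2(5)+H_3&H_3+2A_1&[5,3,3,3]&[5,3,3,5]
\end{array}
\]
Nine of them are elliptic and three are Lann\'er. Hence the elliptic subdiagrams of $\Sigma$ correspond to all the faces of $\Pi$ except these three vertices.

By \eqref{eq:gram}, the nodes of $\Sigma$ orthogonal to $p$, $p'$ and $z$ form precisely the diagrams $[5,3,3,5]$, $[5,3,3,3]$ and $[5,3,3,4]$ of the table, respectively. An elliptic subdiagram containing one of $p,p',z$ therefore consists of that node and of an arbitrary proper subdiagram of the corresponding Lann\'er diagram. These are exactly the new faces created by cutting off the three vertices of $\Pi$. By Theorem \ref{thm:vinberg}, the polytope $P$ is compact and has the stated combinatorial type.

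In particular the facet $F$ with normal $p$ is a simplex, with neighbours $e_1,\dots,e_5$, so (B1) holds. Conditions (B2) and (B3) hold by construction, and (B4) and (B5) by Lemma \ref{lem:numbers}.
\end{proof}

\subsection{Results and comments}\label{subsec:results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:criterion} to the blocks of Propositions \ref{prop:34} and \ref{prop:5}, with $v:=2\vol(P)$.
\end{proof}

A discrete reflection group is \textbf{maximal} if it is contained in no larger discrete reflection group. The next corollary is the analogue, in our dimensions, of the infinitude result of \cite{DK}.

\begin{corollary}\label{cor:maximal}
For $n\in\{3,4,5\}$, there are infinitely many pairwise incommensurable maximal reflection groups acting on $\bH^n$ which are cocompact and quasi-arithmetic with ground field $\bQ(\sqrt5)$.
\end{corollary}

\begin{proof}
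Let $\Gamma$ be one of the groups of Theorem \ref{thm:main}, and let $\Lambda$ be its commensurator, which is discrete. Any discrete group containing $\Gamma$ contains it with finite index, and so lies in $\Lambda$. The subgroup generated by all the reflections of $\Lambda$ is thus a maximal reflection group. It contains $\Gamma$ with finite index, so it is cocompact and quasi-arithmetic. The claim follows since $2^m/m$ is unbounded.
\end{proof}

\begin{remark}
Many compact Coxeter polytopes in dimensions 4 and 5 are listed by Felikson and Tumarkin \cite{FT14}, and we do not claim that the polytope of Proposition \ref{prop:5} is itself new. What we need from it is the symmetric orthogonal facet $[5,3,3,5]$, together with conditions (B4) and (B5). Theorem \ref{thm:criterion} holds in every dimension $n\geq3$, but blocks in our sense can exist only for $n\leq5$, since compact Coxeter simplices have dimension at most 4.
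\end{remark}

\end{document}
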